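\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newcommand\I{{\bf 1}}

\begin{document}

\title{A short proof of the weak convergence in ${\mathbb L}^2$ of the empirical process of intermittent maps.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For intermittent maps with long-range dependence, Dedecker, Dehling and Taqqu showed that the normalized empirical process converges in ${\mathbb L}^2$ to a deterministic function times a Gaussian or stable random variable. We give a short and elementary proof. It rests on one inequality, obtained by a maximum principle, and uses no decay of correlations, no spectral theory and no earlier limit theorem for the map. The same inequality gives a reduction principle with an error of order $n^{-1/2}$, and the companion almost sure result.
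\end{abstract}

\section{Introduction and main results.}\label{intro}

Fix $\gamma\in[1/2,1[$, and let $T:[0,1]\to[0,1]$ be the map of Liverani, Saussol and Vaienti (1999):
$$
T(x)=\begin{cases} x(1+2^\gamma x^\gamma) & \text{if } x\in[0,1/2[\, ,\\ 2x-1 & \text{if } x\in[1/2,1].\end{cases}
$$
It preserves exactly one absolutely continuous probability measure $\nu$. By that paper (see also Thaler (1980)), the density $h$ of $\nu$ has the following properties:
\begin{equation}\label{e:h}
h \text{ is positive, continuous and non-increasing on } ]0,1],\quad h(x)\le Cx^{-\gamma}.
\end{equation}
Throughout, $C$ stands for various constants depending only on $\gamma$. We write $\nu(f)$ for the integral of $f$ against $\nu$, and $\int f$ for its Lebesgue integral over $[0,1]$.

Under $\nu$, the iterates $T^k$ form a stationary sequence with distribution function $F(t)=\nu([0,t])$. We regard its empirical process
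$$
G_n(t)=\frac1n\sum_{k=1}^n\big(\I_{T^k\le t}-F(t)\big),\qquad t\in[0,1],
$$
as a random element of $H={\mathbb L}^2([0,1],dt)$. The earlier results closest to our subject are these.
\begin{enumerate}
\item {\em Birkhoff sums.} Gou\"ezel (2004a) found the limit law of the sums of a centered H\"older function $f$ with $f(0)\ne0$. It is normal for $\gamma=1/2$ and stable for $\gamma>1/2$. The proof uses spectral perturbation theory, operator renewal theory and Wiener's lemma in Banach algebras.
\item {\em Decay of correlations.} Dedecker, Gou\"ezel and Merlev\`ede (2010) obtained the rate $n^{1-1/\gamma}$ for functions of bounded variation, again by operator renewal theory. For centered regular functions vanishing near $0$, Gou\"ezel (2004b) obtained the summable rate $n^{-1/\gamma}$; see also Korepanov and Lepp\"anen (2021).
\item {\em The empirical process.} Dedecker, Dehling and Taqqu (2015) proved Theorem \ref{mainth} below. They apply the result of Item 1 to finitely many Fourier coefficients of $G_n$. To control the others, they deduce a bound on a weak $\beta$-mixing coefficient from the renewal estimates behind Item 2, and for $\gamma>1/2$ they insert it in a maximal inequality of Dedecker and Merlev\`ede (2007).
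\end{enumerate}
Our purpose is to prove their theorem without any of these tools.

\begin{thm}[Dedecker, Dehling and Taqqu]\label{mainth}
Under $\nu$, we have the following convergences in distribution in $H$.
\begin{enumerate}
\item For $\gamma=1/2$, with $Z$ standard normal,
$$
\sqrt{n/\log n}\;G_n\longrightarrow \sigma\,(1-F)\,Z,\qquad \sigma=\sqrt{h(1/2)}\, .
$$
\item For $\gamma\in\,]1/2,1[$,
$$
n^{1-\gamma}G_n\longrightarrow \sigma\,(1-F)\,Z,\qquad
\sigma=\frac{h(1/2)^\gamma}{4^\gamma\gamma}\Big(\Gamma(1-1/\gamma)\cos\frac{\pi}{2\gamma}\Big)^\gamma ,
$$
where $Z$ has the stable law given by
\begin{equation}\label{char}
{\mathbb E}(e^{i\theta Z})=\exp\Big(-|\theta|^{1/\gamma}\Big(1-i\,\mathrm{sign}(\theta)\tan\frac{\pi}{2\gamma}\Big)\Big).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The law \eqref{char} is the law $S_{1/\gamma}(1,1,0)$ named in the original paper. The factor $i$ before the sign is omitted by misprint in its arXiv version.
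\end{rem}

The limit is degenerate because the whole process is governed by its value at one point. This is a reduction principle in the sense of Dehling and Taqqu (1989).

\begin{thm}\label{red}
Let $\displaystyle \Delta_n(t)=G_n(t)-\frac{1-F(t)}{1-F(1/2)}\,G_n(1/2)$. Then $\nu\big(\|\Delta_n\|_H^2\big)\le C/n$ for all $n\ge1$.
\end{thm}

We also recover the almost sure theorem of Dedecker, Dehling and Taqqu. Put $b_n=\sqrt{n\log(n+1)}$ if $\gamma=1/2$, and $b_n=n^\gamma$ if $\gamma>1/2$. In both cases $n/b_n^2\to0$.

\begin{thm}\label{as}
For all $n\ge1$ and $x>0$,
\begin{equation}\label{dev}
\nu\Big(\max_{1\le k\le n}k\|G_k\|_H\ge xb_n\Big)\le Cx^{-1/\gamma}.
\end{equation}
Hence, if $a_n>0$ and $\sum n^{-1}a_n^{-1/\gamma}<\infty$, then for every $\varepsilon>0$,
$$
\sum_{n\ge1}\frac1n\,\nu\Big(\max_{1\le k\le n}k\|G_k\|_H\ge\varepsilon a_nb_n\Big)<\infty .
$$
If $(a_n)$ is also non-decreasing, then $n\|G_n\|_H/(a_nb_n)\to0$ almost everywhere.
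\end{thm}

For $\gamma>1/2$, the bound \eqref{dev} appears in the original proof, and Dedecker and Merlev\`ede (2015) extended it to Young towers.

\begin{rem}
Apart from \eqref{e:h}, the proofs of these theorems quote only the classical expansion \eqref{e:iid} of the characteristic function of a heavy-tailed variable. The main tool is inequality \eqref{key}, which bounds the covariance of $g$ with a function of bounded variation in terms of $\sup|g\circ T-g|$. Applied to a running maximum of Birkhoff sums, it gives Theorem \ref{red}. Applied to the exponential of a Birkhoff sum, it gives the limit law of $G_n(1/2)$. The cases $\gamma=1/2$ and $\gamma>1/2$ are treated together. The complete proof of Theorem \ref{mainth} consists of Sections \ref{Sec:gen}--\ref{Sec:main} and the appendix.
\end{rem}

\begin{rem}
Several devices are borrowed. The link between convex branches and monotone densities was exploited by Lasota and Yorke (1982) and by Liverani, Saussol and Vaienti (1999). The series for $h$ in Section \ref{Sec:main} is the usual decomposition along excursions, and the tail \eqref{e:tail} is computed as in Gou\"ezel (2004a). That centered observables vanishing near $0$ have sums of order $\sqrt n$ is known from Gou\"ezel (2004a, 2004b). Changing the reference measure for almost invariant functions is an idea of Eagleson (1976). The maximal inequality uses the recursion of Garsia (1965), in the spirit of Dedecker and Rio (2000). We have not found elsewhere the direct proof of \eqref{key}, nor its use in the recursion \eqref{e:rec}.
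\end{rem}

\section{Application to the Wasserstein distance $W_1$.}

Let $\nu_n=n^{-1}\sum_{k=1}^n\delta_{T^k}$, so that $W_1(\nu_n,\nu)=\int|G_n|$. Theorem \ref{red} shows that this distance is essentially the error of the sample mean.

\begin{cor}
The norm in ${\mathbb L}^2(\nu)$ of
$$
W_1(\nu_n,\nu)-\Big|\frac1n\sum_{k=1}^nT^k-\int_0^1xh(x)\,dx\Big|
$$
is at most $C/\sqrt n$.
\end{cor}

\noindent{\em Proof.} The second term equals $|\int G_n|$. The function $G_n-\Delta_n$ has constant sign in $t$, so $0\le\int|G_n|-|\int G_n|\le2\|\Delta_n\|_H$. \qed

\section{Proof of Theorems \ref{mainth}, \ref{red} and \ref{as}.}

\subsection{Some general facts}\label{Sec:gen}

\begin{enumerate}
\item Put $S_nf=\sum_{k=0}^{n-1}f\circ T^k$ and $\varphi_t=\I_{[0,t]}-F(t)$. Then $nG_n(t)=(S_n\varphi_t)\circ T$. Since $\nu$ is invariant, we may replace $nG_n(t)$ by $S_n\varphi_t$ in any statement about distributions. Put also
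$$
Y=[1/2,1],\qquad \kappa=1/\nu(Y),\qquad \xi=1-\kappa\I_Y .
$$
Note that $\xi=\varphi_{1/2}/(1-F(1/2))$ almost everywhere.

\item Let $v:[0,1]\to[0,1/2]$ be the inverse of the left branch of $T$, extended by $v(1)=1/2$. Its derivative is continuous, positive and non-increasing, with $v'(0)=1$. For $0<x<1/2$ and $y=(2x)^\gamma$,
\begin{equation}\label{drift}
x^{-\gamma}-T(x)^{-\gamma}=2^\gamma\,\frac{1-(1+y)^{-\gamma}}{y}\ge 2^\gamma-1>\frac13\, ,
\end{equation}
because the numerator is concave in $y$ and vanishes at $0$. As $x\to0$, this difference tends to $\gamma2^\gamma$. Hence the points $x_0=1$, $x_{k+1}=v(x_k)$ tend to $0$ and satisfy $x_k^{-\gamma}\sim\gamma2^\gamma k$, that is,
\begin{equation}\label{e:xk}
x_k\sim\tfrac12(\gamma k)^{-1/\gamma}.
\end{equation}

\item For a bounded Borel function $g:[0,1]\to{\mathbb C}$ and a function $\phi$ of bounded variation, let
$$
D(g)=\sup|g\circ T-g|,\qquad V(\phi)=\int_{]0,1[}t^{1-\gamma}\,|d\phi|(t).
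$$
The seminorm $V$ is at most the total variation. In particular $V(\phi)\le\sup\phi$ if $\phi$ is non-negative and non-increasing. Proposition \ref{prop:key} of the appendix gives
\begin{equation}\label{key}
\Big|\int\phi g-\int\phi\int g\Big|\le C\,V(\phi)\,D(g).
\end{equation}
From it we deduce in Proposition \ref{prop:max} that, if $f$ is real and bounded, $\nu(f)=0$ and $fh$ has bounded variation, then
\begin{equation}\label{max}
\nu\Big(\max_{k\le n}|S_kf|^2\Big)\le Cn\,V(fh)\sup|f| .
\end{equation}

\item Let $X$ be a centered random variable, bounded from below, with ${\mathbb P}(X>x)\sim cx^{-\alpha}$ as $x\to\infty$, where $c>0$ and $1<\alpha\le2$. As $s\to0$, its characteristic function $\chi$ satisfies
\begin{equation}\label{e:iid}
1-\chi(s)\sim
\begin{cases}
c\,s^2\log(1/|s|) & \text{if }\alpha=2,\\
c\,\Gamma(1-\alpha)\cos\frac{\pi\alpha}2\,|s|^\alpha\big(1-i\,\mathrm{sign}(s)\tan\frac{\pi\alpha}2\big) & \text{if }\alpha<2.
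\end{cases}
\end{equation}
This is the classical computation behind the limit theorem for i.i.d.\ sums; see Ibragimov and Linnik (1971), Section 2.6.
\end{enumerate}

\subsection{Proof of Theorem \ref{red}.}\label{Sec:red}

For $t\in\,]0,1]$, let
$$
f_t=\varphi_t-(1-F(t))\,\xi=\kappa(1-F(t))\I_Y-\I_{]t,1]}\, ,
$$
so that $n\Delta_n(t)=(S_nf_t)\circ T$ almost everywhere. We have $\nu(f_t)=0$ and $|f_t|\le\kappa$. Since $h$ is non-increasing, $V(f_th)\le2\kappa h(1/2)+2h(t)$. By \eqref{max},
\begin{equation}\label{e:point}
\nu\big(|S_nf_t|^2\big)\le Cn\,(1+h(t)).
\end{equation}
Integrate over $t$ and use $\int h=1$. \qed

\subsection{Proof of Theorem \ref{mainth}.}\label{Sec:main}

By Theorem \ref{red}, $n\|\Delta_n\|_H/b_n\to0$ in probability. So it suffices to prove that
\begin{equation}\label{scalar}
S_n\xi/b_n\ \text{ converges in distribution to }\ \sigma Z .
\end{equation}
We compare the characteristic function of $S_n\xi$ with that of an i.i.d.\ sum.

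\medskip
\noindent{\em Step 1: the comparison law.} For integrable $\phi$, set $L\phi=v'\cdot\phi\circ v$ and $R\phi(x)=\frac12\phi(\frac{1+x}2)$. Both operators preserve the class of non-negative non-increasing functions. For bounded $g$, a change of variables gives
\begin{equation}\label{dual}
\int_0^{1/2}\phi\cdot g\circ T=\int (L\phi)\,g,\qquad \int_Y\phi\cdot g\circ T=\int (R\phi)\,g ,
\end{equation}
and likewise $\int L^k\phi=\int_0^{x_k}\phi$. Define
$$
h_k=L^kRh\quad(k\ge0),\qquad r_k=Rh_{k-1}\quad(k\ge1).
$$
The invariance of $\nu$ reads $h=Rh+Lh$. Iterate this identity and note that $\int L^nh=F(x_n)\to0$. We obtain the first identity below in ${\mathbb L}^1(dx)$, and the second follows by applying $R$:
$$
h=\sum_{k\ge0}h_k,\qquad h_0=\sum_{k\ge1}r_k .
$$
By \eqref{e:xk} and the continuity of $h$ at $1/2$,
\begin{equation}\label{e:tail}
m_k:=\int h_k=\int_0^{x_k}Rh\sim ck^{-1/\gamma},\qquad c=\frac{h(1/2)}{4\gamma^{1/\gamma}}\, .
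\end{equation}
Since $\int_0^{x_j}h_k=m_{k+j}$, the number $p_k=\int r_k=\int_Yh_{k-1}$ equals $m_{k-1}-m_k$. Therefore
$$
\sum_{k\ge1} p_k=m_0=1/\kappa,\qquad \sum_{k\ge1} kp_k=\sum_{k\ge0} m_k=1 .
$$
It follows that $(1-1/\kappa)\delta_0+\sum_k p_k\delta_{k-\kappa}$ is a centered probability law. It is bounded from below, and its tail is equivalent to $cx^{-1/\gamma}$. Thus \eqref{e:iid} applies, with $\alpha=1/\gamma$, to its characteristic function
$$
\chi(s)=1+\sum_{k\ge1}p_k\big(e^{is(k-\kappa)}-1\big).
$$
Finally, monotonicity gives $V(r_k)\le\frac12h_{k-1}(x_1)\le C\int_{x_2}^{x_1}h_{k-1}=Cp_{k+1}$, so that
\begin{equation}\label{e:sum}
\sum_{k\ge1}k\,V(r_k)<\infty .
\end{equation}

\medskip
\noindent{\em Step 2: a recursion.} Fix a real $s\neq0$ and put
$$
g_n=e^{isS_n\xi},\qquad w=\sum_{k\ge0}e^{isk}h_k,\qquad A_n=\int wg_n .
$$
The weight $w$ is chosen so that
$$
e^{is}Lw=w-h_0=w-\sum_{k\ge1}r_k,\qquad e^{is(1-\kappa)}Rw=\sum_{k\ge1}e^{is(k-\kappa)}r_k .
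$$
Now $g_{n+1}=e^{is\xi}\,g_n\circ T$, where $\xi=1$ on $[0,1/2[$ and $\xi=1-\kappa$ on $Y$. Hence, by \eqref{dual},
\begin{equation}\label{e:rec}
A_{n+1}=A_n+\sum_{k\ge1}\big(e^{is(k-\kappa)}-1\big)\int r_kg_n .
\end{equation}
As $(S_n\xi)\circ T-S_n\xi=\xi\circ T^n-\xi$, we have $D(g_n)\le\kappa|s|$ for all $n$. So \eqref{key} gives $|\int r_kg_n-p_k\int g_n|\le C|s|V(r_k)$. Using $|e^{is(k-\kappa)}-1|\le Ck|s|$ and \eqref{e:sum}, we get
\begin{equation}\label{e:rec2}
\Big|A_{n+1}-A_n-(\chi(s)-1)\int g_n\Big|\le Cs^2 .
\end{equation}

\medskip
\noindent{\em Step 3: conclusion.} Both $\nu(g_n)$ and $\int g_n$ differ from $A_n$ by at most
$$
\varepsilon(s):=\int|w-h|+\sup_{j\ge0}\Big|\nu(g_j)-\int g_j\Big| .
$$
We claim that $\varepsilon(s)\to0$ as $s\to0$. The first term is at most $\sum_k|e^{isk}-1|m_k$, which tends to $0$ by dominated convergence. For the second, write $h=\min(h,N)+(h-N)^+$ and apply \eqref{key} to $\min(h,N)$:
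$$
\Big|\nu(g_j)-\int g_j\Big|\le CN|s|+2\int(h-N)^+ .
$$
The choice $N=|s|^{-1/2}$ proves the claim.

By \eqref{e:rec2}, $|A_{n+1}-\chi(s)A_n|\le|1-\chi(s)|\,\varepsilon(s)+Cs^2$. Since $|\chi(s)|\le1$ and $|A_0-1|\le\varepsilon(s)$, iteration yields
\begin{equation}\label{e:final}
\big|\nu\big(e^{isS_n\xi}\big)-\chi(s)^n\big|\le\big(2+n|1-\chi(s)|\big)\,\varepsilon(s)+Cns^2 .
\end{equation}
Take $s=\theta/b_n$ with $\theta\ne0$ fixed. The constant $c$ of \eqref{e:tail} satisfies $c=\sigma^2$ if $\gamma=1/2$, and $c\,\Gamma(1-1/\gamma)\cos\frac\pi{2\gamma}=\sigma^{1/\gamma}$ if $\gamma>1/2$. So by \eqref{e:iid}, $n(1-\chi(s))$ tends to
$$
\frac{\sigma^2\theta^2}2\qquad\text{or}\qquad|\sigma\theta|^{1/\gamma}\Big(1-i\,\mathrm{sign}(\theta)\tan\frac\pi{2\gamma}\Big),
$$
respectively. Thus $\chi(s)^n\to{\mathbb E}(e^{i\theta\sigma Z})$. Since also $ns^2\to0$, the right side of \eqref{e:final} tends to $0$. This proves \eqref{scalar}, and the theorem. \qed

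\subsection{Proof of Theorem \ref{as}.}\label{Sec:as}

Put $y=xb_n$. If $y>n$, the event in \eqref{dev} is empty. If $y<2$, then $x<3$ and \eqref{dev} holds with $C=9$. So assume $2\le y\le n$, and set
$$
\delta=y^{-1/\gamma}\le1/2,\qquad J=\int_\delta^1t^{-2\gamma}\,dt\ge\tfrac14\delta^{1-2\gamma}.
$$
For $u\in[\delta,1]$, an integration by parts and \eqref{e:h} give
$$
V\big(h\I_{]u,1]}\big)\le2u^{1-\gamma}h(u)+\int_u^1t^{-\gamma}h(t)\,dt\le CJ,
$$
and hence $V(f_uh)\le CJ$. The function $\psi_t=f_{\max(t,\delta)}-(1-F(t))f_\delta$ is therefore centered, bounded by $2\kappa$, and satisfies $V(\psi_th)\le CJ$. It differs from $\varphi_t\I_{]\delta,1]}$ by a multiple of $\I_Y$. As $\varphi_t-\psi_t$ is centered,
$$
|\varphi_t-\psi_t|=\big|\varphi_t\I_{[0,\delta]}-\kappa\,\nu(\varphi_t\I_{[0,\delta]})\I_Y\big|\le\eta:=\I_{[0,\delta]}+\kappa F(\delta)\I_Y ,
$$
and $\nu(\eta)=2F(\delta)\le C\delta^{1-\gamma}$. Consequently
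$$
\max_{k\le n}\Big(\int_0^1|S_k\varphi_t|^2dt\Big)^{1/2}\le\Big(\int_0^1\max_{k\le n}|S_k\psi_t|^2dt\Big)^{1/2}+S_n\eta .
$$
By \eqref{max} and Markov's inequality, the probability in \eqref{dev} is at most
$$
Cn\big(Jy^{-2}+\delta^{1-\gamma}y^{-1}\big)=Cn\big(Jy^{-2}+y^{-1/\gamma}\big).
$$
If $\gamma>1/2$, then $J\le Cy^{2-1/\gamma}$. If $\gamma=1/2$, then $J=2\log y\le2\log n$. In both cases \eqref{dev} follows, and with it the convergence of the series.

If $(a_n)$ is non-decreasing, then $\sum_ja_{2^j}^{-1/\gamma}<\infty$ by Cauchy's condensation test. By \eqref{dev} and the Borel--Cantelli lemma,
$$
\frac1{a_{2^j}b_{2^{j+1}}}\max_{k\le2^{j+1}}k\|G_k\|_H\longrightarrow0\quad\text{almost everywhere.}
$$
It remains to note that $a_{2^j}b_{2^{j+1}}\le Ca_nb_n$ for $2^j\le n<2^{j+1}$. \qed

\section{Extension of the main results to other measures.}

\begin{thm}\label{gene}
Let $\mu$ be a probability measure on $[0,1]$ with $\mu(\{0\})=0$. Then Theorems \ref{mainth} and \ref{as} remain true with $H={\mathbb L}^2([0,1],\mu)$.
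\end{thm}

\noindent{\em Proof.} The bounds of Section \ref{Sec:as} are uniform in $t$. So Theorem \ref{as} holds for every probability measure in place of $dt$, with the same constant $C$.

For Theorem \ref{mainth}, in view of \eqref{scalar}, we must show that $\rho_n(t)=S_nf_t/b_n$ tends to $0$ in ${\mathbb L}^2(\mu)$, in probability. Its restriction to $[\delta,1]$ does so for every $\delta>0$, by \eqref{e:point}. If $\mu([0,\delta[)>0$, let $\mu_\delta$ be $\mu$ conditioned on $[0,\delta[$. Then
$$
\int_{[0,\delta[}\rho_n^2\,d\mu=\mu([0,\delta[)\,\|\rho_n\|^2_{{\mathbb L}^2(\mu_\delta)} .
$$
The last factor is bounded in probability, uniformly in $n$ and $\delta$, by \eqref{scalar} and by \eqref{dev} applied to $\mu_\delta$. The first factor tends to $0$ with $\delta$. \qed

\medskip
Taking $\mu=\nu$, we recover the limit law of the Cram\'er--von Mises statistic found by Dedecker, Dehling and Taqqu: $(n/b_n)^2\int G_n^2\,d\nu$ converges in distribution to $\sigma^2Z^2/3$.

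\section{Appendix}

\subsection{Proof of inequality \eqref{key}.}

\begin{prop}\label{prop:key}
Let $\omega(t)=\int_0^t3x^{-\gamma}dx=3t^{1-\gamma}/(1-\gamma)$. For every bounded Borel function $g:[0,1]\to{\mathbb C}$ and every $t\in[0,1]$,
\begin{equation}\label{e:prim}
\Big|\int_0^tg-t\int g\Big|\le\omega(t)\,D(g).
\end{equation}
Consequently \eqref{key} holds with $C=3/(1-\gamma)$.
\end{prop}

\noindent{\it Proof of Proposition \ref{prop:key}.} We may subtract a constant from $g$, multiply it by a complex number and take the real part. So it suffices to show that, if $g$ is real, $\int g=0$ and $D(g)\le1$, then
$$
\Phi(t):=\int_0^tg-\omega(t)\le0\qquad\text{for all }t\in[0,1].
$$
Let $M\ge\Phi(0)=0$ be the maximum of the continuous function $\Phi$. We show that $\Phi(t)<M$ for every $t>0$, which forces $M=\Phi(0)=0$.

Suppose first that $0<t\le1/2$, and write $t=v(y)$. The function $\Phi$ is the primitive of $u(x)=g(x)-3x^{-\gamma}$, and $u<u\circ T$ on $]0,1/2[$ by \eqref{drift}. We change variables and integrate by parts. Since $v'$ is positive and non-increasing,
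$$
\Phi(t)<\int_0^tu\circ T=\int_0^yu\,v'=\Phi(y)v'(y)+\int_0^y\Phi\,d(-v')\le Mv'(0)=M .
$$

Suppose now that $1/2<t\le1$. Since $\int g=0$ and $D(g)\le1$,
$$
\int_0^tg=-\int_t^1g\le\frac12-\int_t^1g\circ T=\frac12+\frac12\int_0^{2t-1}g\le\frac{1+M+\omega(t)}2\, .
$$
As $\omega(t)\ge3t>1$, we get $\Phi(t)\le(1+M-\omega(t))/2<M$. This proves \eqref{e:prim}.

The function $B(t)=\int_0^tg-t\int g$ vanishes at $0$ and at $1$. An integration by parts gives $\int\phi g-\int\phi\int g=-\int_{]0,1[}B\,d\phi$, and \eqref{key} follows. \qed

\subsection{A maximal inequality.}

\begin{prop}\label{prop:max}
Let $f$ be a bounded real Borel function such that $\nu(f)=0$ and $fh$ has bounded variation. Then \eqref{max} holds.
\end{prop}

\noindent{\it Proof of Proposition \ref{prop:max}.} Let $M_n=\max_{0\le k\le n}S_kf$, with $S_0f=0$. Then $M_{n+1}=(f+M_n\circ T)^+$, so that
$$
M_{n+1}^2\le M_n^2\circ T+fg,\qquad\text{where } g=f+2M_n\circ T .
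$$
Each $S_kf$ satisfies $D(S_kf)\le2\sup|f|$. Hence so does $M_n$, and $D(g)\le6\sup|f|$. By the invariance of $\nu$, and by \eqref{key} with $\phi=fh$, whose integral is $0$,
$$
\nu(M_{n+1}^2)-\nu(M_n^2)\le\int(fh)\,g\le C\,V(fh)\sup|f| .
$$
Sum over $n$, and add the corresponding bound for $-f$. \qed

\end{document}
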